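\documentclass[12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tng}{T_{n,g_n}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}

\title{\textbf{Typical distances in high-genus triangulations by cutting mobiles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a uniform triangulation with $2n$ faces and genus equivalent to $\theta n$, where $0<\theta<\frac12$. Lions \cite{Lions} recently proved that the distance between two random vertices is $(D_\theta+o(1))\log n$ in probability, as conjectured by Budzinski, Chapuy and Louf \cite{BCL}. We give a short proof of this theorem by first moment bounds. The main tool is an involution that splits a vertex of the Bouttier--Di Francesco--Guitter mobile, and the constant $D_\theta$ comes from the two-point function of planar triangulations. The proof uses neither peeling explorations nor triangulations with boundaries.
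\end{abstract}

\section{Introduction}

\paragraph{High genus random geometry.}
In a random surface whose genus is comparable to its area, distances tend to be logarithmic in the area. This was shown by Mirzakhani \cite{Mirzakhani} for Weil--Petersson surfaces and by Ray \cite{Ray} for unicellular maps. For triangulations, Budzinski and Louf \cite{BL} identified the local limit as one of the hyperbolic triangulations of Curien \cite{Curien}, and deduced estimates on the number of triangulations of given size and genus. From these estimates, Budzinski, Chapuy and Louf \cite{BCL} derived isoperimetric inequalities and showed that the diameter has order $\log n$.

The constant governing typical distances was found by Lions \cite{Lions}, whose proof is the only one we know of. It follows the hull of a ball one layer at a time. The growth of each layer is computed from a local limit theorem for high-genus triangulations with long boundaries, established in a separate paper \cite{LionsBoundary}, together with a peeling analysis of the half-planar limit and moment bounds on the degrees. The purpose of the present paper is to obtain the same constant directly from enumerative estimates for closed triangulations.

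\paragraph{Main theorem.}
Let $\cT(n,g)$ be the set of rooted triangulations of genus $g$ with $2n$ faces, loops and multiple edges being allowed. Let $\tau(n,g)$ be its cardinality and $T_{n,g}$ a uniform element. Put $\lambda_c=\frac1{12\sqrt3}$. With $\lambda\in(0,\lambda_c]$ we associate $h\in(0,\frac14]$ and $m(\lambda)\in(0,1]$ through
\[
\lambda=\frac{h}{(1+8h)^{3/2}},\qquad m(\lambda)=\frac{1-2h-\sqrt{1-4h}}{2h}.
\]
For $\theta\in(0,\frac12)$, let $\lambda(\theta)$ be the value of $\lambda$ for which
\[
\frac{h}{(1+8h)\sqrt{1-4h}}\,\log\frac{1+\sqrt{1-4h}}{1-\sqrt{1-4h}}=\frac{1-2\theta}{6},
\]
and let $\lambda(0)=\lambda_c$. This defines a continuous, strictly decreasing function on $[0,\frac12)$, see \cite{BL}. Finally, put $m_\theta=m(\lambda(\theta))$ and $D_\theta=1/\log(m_\theta^{-1})$.

\begin{theorem}[Lions \cite{Lions}]\label{thm:main}
Assume that $g_n/n\to\theta\in(0,\frac12)$. Given $\Tng$, let $x_n^1,x_n^2$ be either two independent uniform vertices, or the starting points of two independent uniform oriented edges. In both cases, their graph distance satisfies
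\[
\frac{d_{\Tng}(x_n^1,x_n^2)}{\log n}\xrightarrow[n\to+\infty]{(\PP)}D_\theta .
\]
\end{theorem}

\paragraph{Strategy of the proof.}
Label the vertices by their distance to a vertex $\rho$. The labelled triangulation is encoded by a graph, its mobile, which consists of a core with trees grafted on it. We look at a single path, the \emph{stem}, which leads in the mobile from a neighbour of $\rho$ to the core. Let $H$ be the label at which the stem ends. All the surgery is done by one involution, the \emph{switch}, which splits a vertex of the mobile or merges two vertices with the same label.

\begin{itemize}
\item[$\bullet$] \textbf{Grafting a tree.} The mobiles that are trees encode planar triangulations. By the planar two-point function, those that go down from label $r$ to $\rho$ have total weight about $m_\theta^{r}$. Such a tree can be grafted at any vertex of label $r$, and the graft can then be found again by following the stem. So there are on average at most about $m_\theta^{-r}$ vertices of label $r$, which gives the lower bound on distances.

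\item[$\bullet$] \textbf{Cutting at the end of the stem.} Cutting off the tree that contains the stem shows that $\PP(H\ge r)$ is at most about $nm_\theta^r$, whence $H\le(D_\theta+\eps)\log n$. We may also cut through the core at the same place. When the result is connected, its genus has dropped by one, which gains a factor $n^{-2}$. Up to logarithmic factors, undoing the cut only requires the choice of one arbitrary vertex and of one edge starting at label $H$. Hence the ball of radius $H$ is unlikely to have volume less than $n^{1-\eps}$.

\item[$\bullet$] \textbf{Isoperimetric inequalities.} As in \cite{Lions}, we finish with an isoperimetric argument: a ball of volume $n^{1-\eps}$ covers almost all the vertices after $O(\eps\log n)$ further steps.
\end{itemize}

Mobiles are due to Bouttier, Di Francesco and Guitter \cite{BDG}. For encodings of this kind in higher genus see \cite{CMS,ChapuyConstellations}, and for labellings with several local minima see \cite{Miermont,BFG}. Section~\ref{sec:mobiles} is a self-contained version of these constructions in terms of permutations. Splitting and gluing vertices of labelled one-face maps is a technique of Chapuy \cite{ChapuyStructure}. The closest precedent for our second cut is \cite{ChapuyTessellations}, where, in fixed genus, an edge of a labelled one-face map is deleted and the result is interpreted through Miermont's bijection. The isoperimetric estimate is a variant of those of \cite{BCL}, and we prove it by their method. What we add is the use of the stem to locate the cuts, and the three counts of Section~\ref{sec:growth}.

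The results used without proof are the four enumerative facts \eqref{eq:ratio}--\eqref{eq:twopoint} and the tightness of the root degree. No result of \cite{Lions} or \cite{LionsBoundary} is used.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} contains the notation, the enumerative inputs and the isoperimetric estimate. Section~\ref{sec:final} reduces Theorem~\ref{thm:main} to a statement on balls, Theorem~\ref{thm:balls}. The switch is constructed in Section~\ref{sec:mobiles} and is applied in Section~\ref{sec:growth} to prove Theorem~\ref{thm:balls}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

A \emph{triangulation} is a connected oriented surface obtained by gluing in pairs the sides of finitely many triangles. It is \emph{rooted} if an oriented edge is distinguished. An element of $\cT(n,g)$ has $6n$ oriented edges and $n+2-2g$ vertices, and has no non-trivial automorphism. The law of $T_{n,g}$ is invariant under rerooting at a uniform oriented edge.

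Let $U$ be a set of vertices. Its \emph{volume} $\vol(U)$ is the sum of the degrees of its elements, and $\partial U$ is the set of edges with exactly one endpoint in $U$. We call $U$ connected if the subgraph it induces is connected. For a real number $r$, the \emph{ball} $B_r(x)$ is the set of vertices at distance at most $r$ from $x$.

From now on, the sequence $g_n/n\to\theta\in(0,\frac12)$ is fixed and $n$ is large enough. In particular, $\Tng$ has between $(\frac12-\theta)n$ and $n$ vertices. The letters $c,C$ stand for positive constants that do not depend on $n$ and may change from line to line.

\subsection{Combinatorics}

We use the following known results.

\begin{itemize}
\item[$\bullet$] \textbf{Size ratio} (\cite[Lemma 26]{BL}, in the uniform form given after \cite[Lemma 2]{BCL}). For every $\theta'<\frac12$, as $N\to\infty$ and uniformly in $0\le g\le\theta'N$,
\begin{equation}\label{eq:ratio}
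\frac{\tau(N-1,g)}{\tau(N,g)}=\lambda(g/N)+o(1).
\end{equation}

\item[$\bullet$] \textbf{Exponential order} (\cite[Theorem 3]{BL} and \cite[Lemmas 3 and 6]{BCL}). There is a continuous concave function $f$ on $[0,\frac12]$, with $f(0)=\log(1/\lambda_c)$, such that as $N\to\infty$ and uniformly in $0\le g\le\frac{N+1}2$,
\begin{equation}\label{eq:asymp}
\tau(N,g)=N^{2g}\exp\Big(Nf\big(\min(\tfrac gN,\tfrac12)\big)+o(N)\Big).
\end{equation}

\item[$\bullet$] \textbf{Adding a handle.} Keeping one term of the Goulden--Jackson recurrence \cite{GJ} gives, for $N\ge1$ and $g\ge0$,
\begin{equation}\label{eq:GJ}
\tau(N+2,g+1)\ge N^2\,\tau(N,g).
\end{equation}

\item[$\bullet$] \textbf{Planar two-point function} (\cite{DiFrancesco,BG}, see also \cite{Guitter}). For $r\ge1$, let $a_r(N,g)$ be the number of pairs $(t,\rho)$, where $t\in\cT(N,g)$ and $\rho$ is a vertex of $t$, such that the root edge starts at distance $r$ from $\rho$ and ends at distance $r-1$. For $r\ge2$ and $0<\lambda<\lambda_c$, writing $m=m(\lambda)$, we have
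\begin{equation}\label{eq:twopoint}
\sum_{k\ge1}a_r(k,0)\lambda^k=R_r-R_{r-1},\qquad R_r=\sqrt{1+8h}\;\frac{(1-m^r)(1-m^{r+2})}{(1-m^{r+1})^2}.
\end{equation}
In the notation of \cite{Guitter}, the weight per face is $\sqrt\lambda$ and $x=m$; note that $h=m/(1+m)^2$.
\end{itemize}

The fraction in \eqref{eq:twopoint} equals $1-(1-m)^2m^r/(1-m^{r+1})^2$. Hence, for each $\lambda\in(0,\lambda_c)$, there is a constant $C_\lambda$ such that
\begin{equation}\label{eq:planar}
C_\lambda^{-1}\,m(\lambda)^r\le\sum_{k\ge1}a_r(k,0)\lambda^k\le C_\lambda\,m(\lambda)^r\qquad\text{for all }r\ge2.
\end{equation}

The next lemma bounds the number of ways to share the size and the genus between two triangulations. It is a simplified form of the computations in \cite[Proposition 4 and Lemma 8]{BCL}.

\begin{lemma}\label{lem:split}
For all integers $1\le n_1\le n_2$, $0\le j\le n_1$ and $\gamma_1,\gamma_2\ge0$ such that $n_1+n_2=n$ and $\gamma_1+\gamma_2=g_n-j$, we have
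\[
\tau(n_1,\gamma_1)\,\tau(n_2,\gamma_2)\le C^{j+1}\,n^{-2j-2\min(\gamma_1,1)}\,e^{-cn_1}\,\tau(n,g_n).
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma_i\le\frac{n_i+1}2$, since otherwise the left-hand side vanishes. Fix $\lambda(\theta)<\mu<\mu'<\lambda_c$, and let $\eta>0$ be a small constant.

Suppose first that $n_1\le\eta n$. By \eqref{eq:asymp}, the continuity of $f$ and the inequality $f(0)<\log(1/\mu')$,
\[
\tau(n_1,\gamma_1)\le C(\mu')^{-n_1}(Cn_1^2)^{\gamma_1}.
\]
Put $q=\gamma_1+j\le2\eta n$. If $\eta$ is small, then by \eqref{eq:ratio} the ratio $\tau(N-1,g_n)/\tau(N,g_n)$ lies in $[\lambda(\theta)/2,\mu]$ whenever $|N-n|\le4\eta n$. Applying \eqref{eq:GJ} $q$ times, we get
\[
\tau(n_2,\gamma_2)\le n_2^{-2q}\,\tau(n_2+2q,g_n)\le(C/n^2)^q\,\mu^{n_1}\,\tau(n,g_n).
\]
The product of the two bounds is at most $C(\mu/\mu')^{n_1}(Cn_1^2/n^2)^{\gamma_1}(C/n^2)^j\tau(n,g_n)$, where $C$ does not depend on $\eta$. We choose $\eta$ so that $C\eta^2\le1$. The exponent $\gamma_1$ may then be replaced by $\min(\gamma_1,1)$, and the factor $n_1^2$ is absorbed by the exponential.

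Suppose now that $n_1>\eta n$. We bound $f$ from above by a supporting line at $g_n/n$, whose slope stays bounded because $0<\theta<\frac12$. Since $n_1\le n_2\le(1-\eta)n$, the estimate \eqref{eq:asymp} gives
\[
\frac{\tau(n_1,\gamma_1)\tau(n_2,\gamma_2)}{\tau(n,g_n)}\le\frac{n_2^{2(g_n-j)}}{n^{2g_n}}\,e^{Cj+o(n)}\le(C/n^2)^j(1-\eta)^{2g_n}e^{o(n)}\le(C/n^2)^je^{-\eta\theta n},
\]
which is enough.
\end{proof}

\subsection{Isoperimetric inequalities}

\begin{definition}
A non-empty set $U$ of vertices of $t\in\cT(n,g)$ is a \emph{$\delta$-bottleneck} if $U$ and its complement are both connected, $\vol(U)\le3n$ and $|\partial U|\le\delta\vol(U)$.
\end{definition}

We need a version of \cite[Theorem 3]{BCL} for sets of vertices of any volume, so we include the argument.

\begin{proposition}\label{prop:iso}
There is $\delta>0$ such that, for all $k\ge1$, the expected number of $\delta$-bottlenecks of volume $k$ in $\Tng$ is at most $Cne^{-ck}$.
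\end{proposition}

\begin{proof}
Let $\delta\le\frac1{12}$, let $U$ be a $\delta$-bottleneck of volume $k$ in $t\in\cT(n,g_n)$, and put $p=|\partial U|$. A triangle has type $1$ if at least two of its corners are in $U$, and type $2$ otherwise. Every triangle has zero or two sides in $\partial U$. So exactly $p$ triangles have two such sides, and they are glued along $\partial U$ into cyclic chains, which we call rings. Let $s\le p$ be the number of rings. Each ring contains both types. Indeed, a ring of a single type surrounds one vertex, all of whose edges are in $\partial U$. By connectedness, this vertex would be the whole of $U$ or of its complement, and we would have $p\ge k$.

For $i=1,2$, let $t_i$ be obtained by keeping only the triangles of type $i$ and closing up each ring, whose remaining triangles then form a fan around a new vertex. Topologically, we have cut $t$ along the $s$ disjoint midlines of the rings and contracted each boundary circle to a point. So $t_1$ and $t_2$ are connected triangulations. If $t_i$ has $2n_i$ faces and genus $\gamma_i$, then
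\[
n_1+n_2=n,\qquad\gamma_1+\gamma_2=g_n-(s-1),\qquad|6n_1-k|\le p,
\]
where the last relation comes from counting the corners in $U$. In particular, $\min(n_1,n_2)\ge k/12\ge s$.

Order the rings and choose an edge of $\partial U$ in each. This marks $s$ oriented edges in each $t_i$, pointing to the new vertices, and we use the first one as a root. It also turns each ring into a word in the two types, and there are at most $4^p$ lists of non-empty words of total length $p$. The marked triangulations, the words and the position of the root of $t$ determine $(t,U)$. Thus, by Lemma~\ref{lem:split} with $j=s-1$, the number of pairs $(t,U)$ with given $p,s,n_1,\gamma_1$ is at most
\[
6n\cdot4^p(6n)^{2(s-1)}\,\tau(n_1,\gamma_1)\,\tau(n_2,\gamma_2)\le n\,C^{1+\delta k}e^{-ck}\,\tau(n,g_n),
\]
where $c$ and $C$ do not depend on $\delta$. There are $O(k^4)$ choices for $p,s,n_1,\gamma_1$, so it suffices to take $\delta$ small.
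\end{proof}

We fix this value of $\delta$ and simply speak of bottlenecks.

\section{From volume $n^{1-\eps}$ to typical distances}\label{sec:final}

We deduce Theorem~\ref{thm:main} from the following statement, whose proof occupies Sections~\ref{sec:mobiles} and~\ref{sec:growth}.

\begin{theorem}\label{thm:balls}
Let $x_n$ be a uniform vertex of $\Tng$ and let $0<\eps<1$.
\begin{enumerate}
\item[(i)] The expected number of vertices in $B_{(D_\theta-\eps)\log n}(x_n)$ is $o(n)$.
\item[(ii)] With probability tending to $1$, we have $\vol\big(B_{(D_\theta+\eps)\log n}(x_n)\big)\ge n^{1-\eps}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with uniform vertices. The lower bound on the distance is (i). For the upper bound, write $B_r=B_r(x_n^1)$ and $A=\lceil\eps\log n\rceil$. By (ii), Proposition~\ref{prop:iso} and Markov's inequality, the following hold with probability tending to $1$:
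\begin{itemize}
\item[$\bullet$] $\vol(B_{(D_\theta+\eps)\log n})\ge n^{1-\eps}$;
\item[$\bullet$] no bottleneck has volume at least $n^{1-\eps}$;
\item[$\bullet$] the bottlenecks of volume larger than $A$ have total volume at most $n/\log n$.
\end{itemize}
We work on this event. For an integer $r\ge0$, consider the connected components $W$ of the complement of $B_r$. Each of them has a connected complement, and the sets $\partial W$ partition $\partial B_r$.

Suppose that $r\ge(D_\theta+\eps)\log n$ and that some component $W$ has volume larger than $3n$. Its complement contains $B_r$, so it is not a bottleneck. Therefore
\[
\vol(B_{r+1})\ge\vol(B_r)+|\partial W|\ge(1+\delta)\vol(B_r).
\]
The components shrink as $r$ grows, and the total volume is $6n$. It follows that all the components have volume at most $3n$ as soon as $r\ge r_0:=\lceil(D_\theta+K\eps)\log n\rceil$, where $K=1+2/\log(1+\delta)$.

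The sets $\partial B_r$ are disjoint, so we can choose an integer $r\in[r_0,r_0+A]$ with $|\partial B_r|\le3n/A$. For this $r$, the components that are not bottlenecks have total volume at most $3n/(\delta A)$. Those that are bottlenecks of volume larger than $A$ have total volume at most $n/\log n$. Every other component has at most $A$ vertices, hence lies in $B_{r+A}$. So $B_{r_0+2A}$ contains all but $o(n)$ vertices, and it contains $x_n^2$ with probability tending to $1$. As $\eps$ is arbitrary and $K$ does not depend on it, this proves the theorem for uniform vertices.

The starting point of a uniform oriented edge is a given vertex $v$ with probability $\deg(v)/(6n)$, which is at most $\deg(v)$ times the uniform probability. So an event that has probability $o(1)$ for two uniform vertices has, for two such starting points and any fixed $\Delta$, probability at most
\[
\Delta^2\,o(1)+2\,\PP(\text{the root vertex of $\Tng$ has degree larger than }\Delta).
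\]
The degree of the root vertex is tight, because $\Tng$ converges locally to a triangulation with finite degrees \cite[Theorem 1]{BL}. We conclude by letting $n\to\infty$ and then $\Delta\to\infty$.
\end{proof}

\section{Cutting mobiles}\label{sec:mobiles}

This section is deterministic.

\subsection{Labelled triangulations}

We orient the sides of each triangle clockwise and write $\phi(x)$ for the side that follows $x$ in its triangle.

\begin{definition}
A \emph{labelled triangulation} consists of finitely many triangles with integer labels on their corners, differing by at most $1$ within each triangle, and of a pairing $\alpha$ of their sides, such that a side going from label $i$ to label $j$ is paired with a side going from $j$ to $i$. The surface obtained by gluing paired sides need not be connected.
\end{definition}

The sides are the oriented edges of this surface. Its vertices are the cycles of $\phi\alpha$, and each vertex $v$ inherits a label $\ell(v)$. Let $\cD_i$ be the set of sides going from $i$ to $i-1$, called \emph{descending} sides of \emph{level} $i$, and let $\cU_i$ be the set of sides going from $i-1$ to $i$. The remaining sides are \emph{horizontal}. A \emph{sink} is a vertex from which no descending side starts. From any vertex, descending sides lead to a sink, so
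\begin{equation}\label{eq:labels}
\ell(v)=\min_{z\text{ sink}}\big(\ell(z)+d(z,v)\big).
\end{equation}
Thus the sinks and their labels determine all the labels. A connected triangulation labelled by the distance to a vertex has this vertex as its only sink.

For a descending side $x$, let $\pi(x)$ be the next descending side in the cycle of $\phi\alpha$ that contains $x$. The permutation $\pi$ preserves levels, and its cycles are the vertices that are not sinks.

\subsection{The switch}

\begin{lemma}\label{lem:switch}
Let $t$ be a labelled triangulation and let $e,e'\in\cD_r$ be distinct. There is a unique labelled triangulation $t'$, with the same labelled triangles and the same pairing of horizontal sides as $t$, whose permutation is $\pi'=(e\;e')\circ\pi$.

Moreover, $t$ and $t'$ have the same number of sinks of each label, except for one label, smaller than $r$, for which the numbers differ by exactly one. If $e$ and $e'$ lie in different components of $t$, then $t'$ has fewer sinks than $t$.
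\end{lemma}

\begin{proof}
Let $\alpha_i:\cD_i\to\cU_i$ be the restriction of $\alpha$. On the set of sides that start at label $i$, draw an arrow from $x$ to $\phi\alpha(x)$ for each $x\notin\cD_i$. The resulting directed graph $\Gamma_i$ depends only on the horizontal pairing and on $\alpha_{i+1}$. Whatever the bijection $\alpha_{i+1}$, this graph is a disjoint union of cycles and of paths, possibly of length zero, that lead from $\phi(\cU_i)$ to $\cD_i$. The cycles are the sinks of label $i$. The paths define a bijection $\kappa_i:\cU_i\to\cD_i$, which sends $x$ to the end of the path starting at $\phi(x)$. By the definition of $\pi$,
\[
\pi=\kappa_i\circ\alpha_i\quad\text{on }\cD_i .
\]
For any prescribed level-preserving permutation in place of $\pi$, these equations determine the bijections $\alpha_i$ one after the other, starting from the largest label. This proves existence and uniqueness.

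When $\pi$ is replaced by $\pi'$, the graphs $\Gamma_i$ with $i\ge r$ do not change, and two values of $\alpha_r$ are exchanged. Now, if two values of $\alpha_{i+1}$ are exchanged for some $i<r$, then two arrows of $\Gamma_i$ exchange their heads. There are two cases.
\begin{itemize}
\item[$\bullet$] The arrows lie on two distinct paths. Then the cycles of $\Gamma_i$ do not change, and two values of $\kappa_i$ are exchanged. So two values of $\alpha_i$ are exchanged, and we move on to $\Gamma_{i-1}$.
\item[$\bullet$] Otherwise, $\kappa_i$ does not change, so neither does $\alpha_i$ nor anything at lower labels. The number of cycles of $\Gamma_i$ increases by one if the arrows lie on the same path or on the same cycle, and decreases by one if not.
\end{itemize}
At the smallest label there are no paths, so the second case eventually occurs. Finally, if $e$ and $e'$ lie in different components of $t$, then so do the two arrows at each step, and the number of cycles decreases.
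\end{proof}

We say that $t'$ is obtained by \emph{switching} $e$ and $e'$. By uniqueness, switching them again gives back $t$. If $e$ and $e'$ start at the same vertex, the switch splits the corresponding cycle of $\pi$ into
\begin{equation}\label{eq:cycles}
(e,\pi e,\dots,\pi^{-1}e')\quad\text{and}\quad(e',\pi e',\dots,\pi^{-1}e).
\end{equation}
Otherwise, it merges their two cycles into $(e',\dots,\pi^{-1}e',e,\dots,\pi^{-1}e)$.

\subsection{Mobiles and stems}

\begin{definition}
The \emph{mobile} of a labelled triangulation is the following graph. Its nodes are the triangles and the vertices that are not sinks. Each pair of glued horizontal sides gives an edge between their triangles. Each descending side gives an edge, which we identify with this side, between its triangle and its starting vertex.
\end{definition}

A triangle has degree $3$ in the mobile if its three labels are equal, and degree $2$ otherwise. The edges at a vertex are the elements of its cycle of $\pi$. So the only effect of a switch on the mobile is to split one vertex in two, or to merge two vertices. Recall that the \emph{cycle rank} of a connected graph is its number of edges, minus its number of nodes, plus one.

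\begin{lemma}\label{lem:mobile}
Two triangles lie in the same component of a labelled triangulation if and only if they lie in the same component of its mobile. The mobile of a connected labelled triangulation of genus $g$ with $s$ sinks has cycle rank $2g+s-1$.
\end{lemma}

\begin{proof}
Write $[x]$ for the triangle of a side $x$. No edge of the mobile joins two components of the surface, so it suffices to connect $[x]$ to $[\alpha x]$ in the mobile for every $x$. This is clear if $x$ is horizontal. For $x\in\cD_i$, we use downward induction on $i$. Put $x_j=(\phi\alpha)^j(x)$, and let $p\ge1$ be minimal with $x_p=\pi(x)$. For $1\le j<p$, the side $x_j$ is horizontal or belongs to $\cU_{i+1}$, so $[x_j]$ is connected to $[\alpha x_j]=[x_{j+1}]$. Hence $[\alpha x]=[x_1]$ is connected to $[\pi x]$. Both $[\pi x]$ and $[x]$ are adjacent to the starting vertex of $x$, which completes the induction.

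If there are $2N$ triangles, the mobile has $3N$ edges and $2N+(N+2-2g)-s$ nodes. This gives the cycle rank.
\end{proof}

\begin{corollary}\label{cor:switch}
Let $t'$ be obtained from $t$ by switching $e$ and $e'$.
\begin{enumerate}
\item[(a)] Suppose that $t$ is connected, has genus $g$ and one sink, and that $e,e'$ start at the same vertex. Then either $t'$ is connected, has genus $g-1$ and two sinks, or $t'$ has two components, containing $e$ and $e'$ respectively, with one sink each and with genera adding up to $g$.
\item[(b)] Suppose that $t$ has two components, containing $e$ and $e'$ respectively, with one sink each. Then $t'$ is connected, has one sink, and its genus is the sum of their genera.
\end{enumerate}
\end{corollary}

\begin{proof}
Every component has a sink. So, by Lemma~\ref{lem:switch}, $t'$ has two sinks in (a) and one in (b). Splitting a node of a connected graph either lowers its cycle rank by one, or shares it between two components. Merging nodes of two different components adds their cycle ranks. We conclude by Lemma~\ref{lem:mobile}.
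\end{proof}

The \emph{core} of a connected graph that has a cycle is what remains after repeatedly deleting the nodes of degree $1$. All degrees in the core are at least $2$, and the graph consists of the core with trees grafted on it.

\begin{definition}
Consider a connected labelled triangulation whose mobile has a cycle, rooted at a descending side with starting vertex $u$. Its \emph{stem} is the unique shortest path from $u$ to the core in the mobile. It has length zero if $u$ is in the core.
\end{definition}

We will locate switches by means of the following observation.
\begin{itemize}
\item[$(\ast)$] Suppose that the mobile is the union of a tree containing $u$ and of a connected graph having a cycle, which share a single node $v$. Then the core lies in the second graph, so the stem begins with the path from $u$ to $v$ in the tree.
\end{itemize}

\section{Growth of balls}\label{sec:growth}

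We now prove Theorem~\ref{thm:balls}. In this section, we abbreviate $g_n$ to $g$.

\subsection{Grafting a tree}

\begin{proposition}\label{prop:graft}
For all $r\ge2$ and $k\ge1$, we have $a_r(n,g)\,a_r(k,0)\le(3k)^3\,\tau(n+k,g)$.
\end{proposition}

\begin{proof}
Take pairs $(t,\rho)$ and $(t_0,\rho_0)$ counted by $a_r(n,g)$ and $a_r(k,0)$, and label them by the distances to $\rho$ and $\rho_0$. Their respective roots $e$ and $e'$ are descending sides of level $r$. Choose a descending side $e_0$ of level $1$ in $t_0$. Switch $e$ and $e'$ in the disjoint union of $t$ and $t_0$, and root the result at $e_0$. By Corollary~\ref{cor:switch}(b), we obtain $t'\in\cT(n+k,g)$ with a single sink. This sink is the endpoint of $e_0$, which has the minimal label $0$, so the rooted map $t'$ determines its labels. Since the switch can be undone, it remains to show that $t'$ leaves at most $(3k)^3$ possibilities for $(e,e')$.

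By Lemma~\ref{lem:mobile}, the mobile of $t_0$ is a tree with $3k$ edges and the mobile of $t$ has a cycle. In $t'$, they are joined at one vertex $v$, of label $r\ge2$. By $(\ast)$, one of the first $3k$ edges of the stem of $t'$ is a side $b$ of $t_0$ that starts at $v$. In the cycle of $\pi$ at $v$, the sides of $t_0$ form an interval of length at most $3k$, which contains $b$, begins with $e'$ and is followed by $e$. So there are at most $3k$ choices for $b$, and then at most $3k$ choices for each of $e$ and $e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}(i)]
Choose $\mu<\mu'<\lambda(\theta)$ with $\mu$ so close to $\lambda(\theta)$ that $(D_\theta-\eps)\log(1/m(\mu))<1$. By \eqref{eq:ratio} and the monotonicity of $\lambda(\cdot)$, we have $\tau(n+k,g)\le(\mu')^{-k}\tau(n,g)$ for all $k\ge1$. Multiply the inequality of Proposition~\ref{prop:graft} by $\mu^k$ and sum over $k$. By \eqref{eq:planar}, this gives
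\[
a_r(n,g)\le C\,m(\mu)^{-r}\,\tau(n,g)
\]
for $r\ge2$. The same bound is obvious for $r=1$.

Every vertex at distance $r\ge1$ from $x_n$ is the start of an oriented edge that ends at distance $r-1$. By invariance under rerooting, the expected number of these oriented edges is
\[
\frac{6n\,a_r(n,g)}{(n+2-2g)\,\tau(n,g)}\le C\,m(\mu)^{-r}.
\]
By the choice of $\mu$, the sum of these bounds over $r\le(D_\theta-\eps)\log n$ is $o(n)$.
\end{proof}

\subsection{Cutting at the end of the stem}

Let $t\in\cT(n,g)$ have a root edge that is not a loop. We call $\rho$ the endpoint of the root and label $t$ by the distance to $\rho$. The root is then a descending side of level $1$, and the mobile has cycle rank $2g>0$, so the stem is defined.

Let $\cS(n,g)$ be the set of such $t$ whose stem ends at a vertex, rather than at a triangle. For $t\in\cS(n,g)$, let $v$ be this vertex, $H$ its label and $L$ the length of the stem. Let $b$ be the last edge of the stem if $L\ge1$, and the root if $L=0$. In both cases, $b$ is a descending side that starts at $v$.

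\begin{proposition}\label{prop:short}
For every $\eps>0$, all but $o(\tau(n,g))$ elements of $\cS(n,g)$ satisfy $H\le(D_\theta+\eps)\log n$ and $L\le3\log^2n$.
\end{proposition}

\begin{proof}
If $L=0$ then $H=1$, so we assume that $L\ge1$. Switch $b$ and $\pi(b)$, which are distinct because $v$ is in the core. By \eqref{eq:cycles}, this detaches $b$ from the other edges at $v$, and so cuts off from the mobile a tree that contains the stem and the root. By Corollary~\ref{cor:switch}(a) and Lemma~\ref{lem:mobile}, we obtain a planar component, with $2k$ faces say, and a component of genus $g$, each with one sink. Note that $L\le3k$.

The planar component contains the root, so its sink has label $0$. When rerooted at $b$ and pointed at its sink, it is therefore counted by $a_H(k,0)$, and the original root is one of its $6k$ sides. We root the other component at the second switched side. Given $H$, its labels are determined by the position of its sink. Hence the number of $t$ with given values of $H$ and $k$ is at most
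\begin{equation}\label{eq:count}
6k\,a_H(k,0)\cdot n\,\tau(n-k,g).
\end{equation}

We first sum \eqref{eq:count} over $k>\log^2n$ and all $H$. We have $\sum_Ha_H(k,0)\le(k+2)\tau(k,0)$, and the non-zero terms satisfy $n-k\ge2g-1>\log^2n$. By Lemma~\ref{lem:split} with $j=0$, the sum is at most $Cn^4e^{-c\log^2n}\tau(n,g)$, which is $o(\tau(n,g))$.

It remains to sum over $k\le\log^2n$ and $H>(D_\theta+\eps)\log n$. Choose $\mu\in(\lambda(\theta),\lambda_c)$ such that $(D_\theta+\eps)\log(1/m(\mu))>1$. For these $k$, we have $\tau(n-k,g)\le\mu^k\tau(n,g)$ by \eqref{eq:ratio}. So, by \eqref{eq:planar}, the sum is at most
\[
Cn\log^2n\cdot m(\mu)^{(D_\theta+\eps)\log n}\,\tau(n,g)=o(\tau(n,g)).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:large}
For every $\eps>0$, all but $o(\tau(n,g))$ elements of $\cS(n,g)$ satisfy $\vol(B_H(\rho))\ge n^{1-\eps}$.
\end{proposition}

\begin{proof}
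By Proposition~\ref{prop:short}, it suffices to count the $t\in\cS(n,g)$ such that $H\le C\log n$, $L\le3\log^2n$ and $\vol(B_H(\rho))<n^{1-\eps}$.

At least two edges at $v$ belong to the core. Let $b'$ be the second core edge in the list $b,\pi b,\pi^2b,\dots$, and let $t'$ be obtained by switching $b$ and $b'$, with the same root. By \eqref{eq:cycles}, the vertex $v$ is split into two vertices, each of which keeps an edge of the former core. Every component of the new mobile has a cycle. Indeed, if there is only one component, its cycle rank is $2g-1>0$. If there are two, the former core edges in each of them form a non-empty graph with at most one node of degree $1$, and such a graph is not a forest.

The side $b$ lies in the component of the root, and the stem of this component is defined. If $L=0$, then $b$ is the root. If $L\ge1$, then $b$ is the $L$-th edge of the new stem, by $(\ast)$. So, given the rooted labelled component, there are $O(\log^2n)$ possibilities for $b$. Since $t$ is recovered from $t'$, $b$ and $b'$, we count these data in the two cases of Corollary~\ref{cor:switch}(a).

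\begin{itemize}
\item[$\bullet$] \emph{$t'$ is connected.} Then $t'\in\cT(n,g-1)$ has two sinks. One is the endpoint of the root, with label $0$. The other has a label in $\{0,\dots,H-1\}$ by Lemma~\ref{lem:switch}. By \eqref{eq:labels}, there are $O(n\log n)$ possible labellings. Once the labelling and $b$ are chosen, $b'$ is one of the sides that start at the same label $H$ as $b$. These sides are the same in $t'$ as in $t$, so there are fewer than $n^{1-\eps}$ of them. Moreover, $\tau(n,g-1)\le n^{-2}\tau(n+2,g)\le Cn^{-2}\tau(n,g)$ by \eqref{eq:GJ} and \eqref{eq:ratio}. The number of $t$ in this case is thus at most
\[
Cn\log^3n\cdot n^{1-\eps}\,\tau(n,g-1)\le Cn^{-\eps}\log^3n\cdot\tau(n,g).
\]

\item[$\bullet$] \emph{$t'$ has two components.} Each has one sink and a mobile with a cycle, so each has positive genus by Lemma~\ref{lem:mobile}. The component of the root is labelled by the distance to the endpoint of the root. We root the other one at $b'$. Since $b'$ has the same level as $b$, its labels are determined by the position of its sink. By Lemma~\ref{lem:split} with $j=0$, the number of $t$ in this case is at most
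\[
Cn\log^2n\sum_{\substack{n_1+n_2=n\\ \gamma_1+\gamma_2=g,\ \gamma_1,\gamma_2\ge1}}\tau(n_1,\gamma_1)\,\tau(n_2,\gamma_2)\le\frac{C\log^2n}{n}\,\tau(n,g)\sum_{k\ge1}ke^{-ck},
\]
where $k=\min(n_1,n_2)$ and the factor $k$ bounds the number of possible genera of the smaller component.
\end{itemize}
Both bounds are $o(\tau(n,g))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}(ii)]
Call a vertex $x$ of $t\in\cT(n,g)$ \emph{bad} if $\vol(B_{(D_\theta+\eps)\log n}(x))<n^{1-\eps}$. Every vertex is the endpoint of an oriented edge that is not a loop. So, by invariance under rerooting,
\[
\PP(x_n\text{ is bad})\le\frac{6n}{n+2-2g}\;\PP(\text{the root of $\Tng$ is not a loop and $\rho$ is bad}).
\]
We must therefore show that only $o(\tau(n,g))$ triangulations $t$ have a non-loop root whose endpoint $\rho$ is bad. For those in $\cS(n,g)$, this follows from Propositions~\ref{prop:short} and~\ref{prop:large}.

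For the others, the stem ends at a triangle. This triangle carries the last edge of the stem and has degree at least $2$ in the core, so its three labels are equal, say to $i$. Add a vertex inside it, joined to its three corners. The new vertex has label $i+1$, and the other labels do not change. In the mobile, the triangle is replaced by the new vertex, and each of its three edge-ends is subdivided by a new triangle. So the stem now ends at the new vertex. We have thus defined a map to $\cS(n+1,g)$, which is injective because deleting the end of the stem undoes it.

This map increases the volume of each ball around $\rho$ by at most $6$. Hence, if $\rho$ is bad, the image of $t$ is an exception to Proposition~\ref{prop:short} or to Proposition~\ref{prop:large}, applied with $\eps/2$ to the sizes $n+1$ and genera $g_n$. There are $o(\tau(n+1,g))$ such exceptions, and this is $o(\tau(n,g))$ by \eqref{eq:ratio}.
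\end{proof}

\begin{thebibliography}{99}

\bibitem{BDG} J.~Bouttier, P.~Di Francesco and E.~Guitter. Planar maps as labeled mobiles. \emph{Electron. J. Combin.} 11 (2004), R69.

\bibitem{BFG} J.~Bouttier, \'E.~Fusy and E.~Guitter. On the two-point function of general planar maps and hypermaps. \emph{Ann. Inst. Henri Poincar\'e D} 1 (2014). arXiv:1312.0502.

\bibitem{BG} J.~Bouttier and E.~Guitter. Planar maps and continued fractions. \emph{Comm. Math. Phys.} 309 (2012), 623--662.

\bibitem{BCL} T.~Budzinski, G.~Chapuy and B.~Louf. Distances and isoperimetric inequalities in random triangulations of high genus. \emph{Ann. Probab.} (2025). Statements are numbered as in arXiv:2311.04005.

\bibitem{BL} T.~Budzinski and B.~Louf. Local limits of uniform triangulations in high genus. \emph{Invent. Math.} 223 (2021), 1--47.

\bibitem{ChapuyConstellations} G.~Chapuy. Asymptotic enumeration of constellations and related families of maps on orientable surfaces. \emph{Combin. Probab. Comput.} 18 (2009). arXiv:0805.0352.

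\bibitem{ChapuyStructure} G.~Chapuy. The structure of unicellular maps, and a connection between maps of positive genus and planar labelled trees. \emph{Probab. Theory Related Fields} 147 (2010). arXiv:0804.0546.

\bibitem{ChapuyTessellations} G.~Chapuy. On tessellations of random maps and the $t_g$-recurrence. \emph{Probab. Theory Related Fields} 174 (2019). arXiv:1603.07714.

\bibitem{CMS} G.~Chapuy, M.~Marcus and G.~Schaeffer. A bijection for rooted maps on orientable surfaces. \emph{SIAM J. Discrete Math.} 23 (2009). arXiv:0712.3649.

\bibitem{Curien} N.~Curien. Planar stochastic hyperbolic triangulations. \emph{Probab. Theory Related Fields} 165 (2016), 509--540.

\bibitem{DiFrancesco} P.~Di Francesco. Geodesic distance in planar graphs: an integrable approach. \emph{Ramanujan J.} 10 (2005), 153--186.

\bibitem{GJ} I.~P. Goulden and D.~M. Jackson. The KP hierarchy, branched covers, and triangulations. \emph{Adv. Math.} 219 (2008), 932--951.

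\bibitem{Guitter} E.~Guitter. The distance-dependent two-point function of triangulations: a new derivation from old results. \emph{Ann. Inst. Henri Poincar\'e D} 4 (2017). arXiv:1511.01773.

\bibitem{LionsBoundary} T.~Lions. Local limits of uniform triangulations with boundaries in high genus. arXiv:2603.05491 (2026).

\bibitem{Lions} T.~Lions. Typical distances in high-genus triangulations. arXiv:2606.27357 (2026).

\bibitem{Miermont} G.~Miermont. Tessellations of random maps of arbitrary genus. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 725--781.

\bibitem{Mirzakhani} M.~Mirzakhani. Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus. \emph{J. Differential Geom.} 94 (2013), 267--300.

\bibitem{Ray} G.~Ray. Large unicellular maps in high genus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015). arXiv:1307.1224.

\end{thebibliography}

\end{document}
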